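\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Prescribing convergence along polynomials]{Prescribing convergence along polynomials in Toeplitz and mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of nonlinear integer polynomials occur as the set of those along which ergodic averages converge at every point of a topological dynamical system. Every such set is realized, with equidistribution, by a strictly ergodic mixing subshift. We also show that regular Toeplitz systems distinguish any two nonlinear polynomials which are not translates of each other, and that in these systems the exponents $k\geqslant2$ with convergence along $m^k$ can form an arbitrary set.
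\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $Y$. We call a nonconstant polynomial $P\in\Z[X]$ \textit{good} for $(Y,T)$ if the averages
\begin{equation}\label{avg}
\frac1N\sum_{m=1}^N F(T^{P(m)}y)
\end{equation}
converge for all $y\in Y$ and $F\in C(Y)$. If the system has a unique invariant measure $\mu$ and the limit is always $\int F\,d\mu$, we say that $P$ \textit{equidistributes}. Convergence almost everywhere always holds, by Bourgain's theorem \cite{Bou}. Convergence everywhere holds in nilsystems \cite{Lei}, but can fail in strictly ergodic systems \cite{Pav}, and even in regular Toeplitz systems \cite{FKL}.

We ask what the goodness of some polynomials says about the goodness of others. The closest earlier result is due to Kasprzak \cite[Theorem 1.1]{Kas}. For distinct $k,l>1$ he constructs a regular Toeplitz system $X_x$ for which $X^l$ is good, while the averages of
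\[
G(y)=(-1)^{y(0)}
\]
along $X^k$ diverge at $x$. If $l$ is odd and some prime factor of $k$ does not divide $l$, he can also make $X^l$ equidistribute. In \cite{rigid} he obtains weakly mixing systems in which $X^2$ equidistributes, and points out that the method does not seem to reach degrees above $3$.

We answer the question for arbitrary sets of nonlinear polynomials. Some implications hold in every system. If $P$ is good, then so is each \textit{translate} $P(X+a)+b$ with $a,b\in\Z$. If $X^2$ and $(2X)^2$ are good, then so is $(2X+1)^2$. The following definition collects the implications of this kind. For a periodic function $f:\Q\to\R$ supported in some $q^{-1}\Z$, write
\[
\mean f=\lim_{N\to\infty}\frac1N\sum_{0<u\leqslant N}f(u).
\]

\begin{Def}
Let $Q\in\Z[X]$ have degree at least $2$. A polynomial $P\in\Z[X]$ is \textit{commensurable} with $Q$ if
\[
P(X)=Q(\alpha X+\beta)+b\qquad\text{for some }\alpha\in\Q_{>0},\ \beta\in\Q,\ b\in\Z.
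\]
The numbers $\alpha,\beta$ are then unique, and we put $A_Q(P)=\alpha\Z+\beta$. For a set $\cP$ of polynomials let
\[
\eta(Q,\cP)=\inf_f\,\mean{\,\abs{\one_\Z-f}\,},
\]
where $f$ runs over the linear span of the functions $\one_{A_Q(P)}$ with $P\in\cP$ commensurable with $Q$. We say that $Q$ \textit{depends on} $\cP$ if $\eta(Q,\cP)=0$.
\end{Def}

A polynomial which depends on a set of good polynomials is good (Lemma \ref{necessary}). Our first result gives converses in regular Toeplitz systems.

\begin{Th}\label{toeplitz}
In the following statements all polynomials lie in $\Z[X]$ and have degree at least $2$, and all systems are over the alphabet $\{0,1\}$.
\begin{enumerate}[(a)]
\item There is a regular Toeplitz system for which $P$ is good and $Q$ is not if and only if $Q$ is not a translate of $P$.
\item Let $\cP,\cQ$ be finite. There is a regular Toeplitz system for which all elements of $\cP$ and no elements of $\cQ$ are good if and only if no element of $\cQ$ depends on $\cP$.
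\item Let $\cP$ be any set of monic polynomials closed under taking translates. There is a regular Toeplitz system $X_x$ whose good monic polynomials are exactly the elements of $\cP$. Whenever $X^k\notin\cP$, the averages of $G$ along $X^k$ diverge at $x$.
\end{enumerate}
\end{Th}

In particular, for every $K\subset\{2,3,\ldots\}$ there is a single regular Toeplitz system for which $X^k$, $k\geqslant2$, is good precisely when $k\in K$.

The restrictions in (b) and (c) cannot simply be dropped, because Toeplitz systems satisfy additional implications. An infinite Toeplitz system has a factor map $\pi$ onto the rotation on $\Z/p\Z$ for some prime $p$ (see \cite{Dow}). Since $p\mid m$ exactly when $\pi(\sigma^{m^2}y)=\pi(y)$, goodness of $X^2$ forces goodness of $(pX)^2$. Outside the Toeplitz class we obtain a complete classification, together with equidistribution.

\begin{Th}\label{mixing}
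Let $\cP\subset\Z[X]$ be any set of nonconstant polynomials. There is a strictly ergodic subshift $X_x\subset\{0,1\}^\Z$, mixing for its invariant measure, such that for every $Q\in\Z[X]$ of degree at least $2$:
\begin{enumerate}[(a)]
\item if $Q$ depends on $\cP$, in particular if $Q\in\cP$, then $Q$ equidistributes;
\item otherwise the averages of $G$ along $Q$ diverge at $x$.
\end{enumerate}
Consequently, a set of nonlinear polynomials is the set of nonlinear good polynomials of some system if and only if it contains every polynomial which depends on it.
\end{Th}

The invariant measure here is nonatomic, and linear polynomials equidistribute as well. Taking all nonconstant polynomials for $\cP$, we get a mixing system in which every orbit is equidistributed along every nonconstant polynomial. We know of no earlier example of this, even a weakly mixing one.

Finally, we remove the condition on prime factors from the equidistribution statement of \cite{Kas} within the Toeplitz class.

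\begin{Th}\label{equi}
Let $P\in\Z[X]$ be a permutation modulo infinitely many primes, and let $Q\in\Z[X]$ have degree at least $2$. If $P$ is not commensurable with $Q$, then there is a strictly ergodic Toeplitz system $X_x$ in which $P$ equidistributes and the averages of $G$ along $Q$ diverge at $x$. This applies to $P=X^l$ and $Q=X^k$ for every odd $l$ and every $k\geqslant2$ different from $l$.
\end{Th}

For powers this is optimal, by the results of \cite[Section 5]{Kas}. An even power never equidistributes in an infinite Toeplitz system. Also, if all prime factors of $k$ divide $l$, then in a regular Toeplitz system equidistribution of $X^l$ implies that of $X^k$, so regularity cannot be required.

As in \cite{FKL} and \cite{Kas}, we produce divergence by tampering with the letters at a long run of values of $Q$. In those papers convergence along $P$ comes from showing that the values of $P$ rarely meet the unfilled positions. This is impossible for a pair such as $P=X^2$, $Q=(2X)^2$. We instead choose letters at random, with a bias which is visible along $Q$ but cancels along every shift of $P$. The cancellation is proved in Section \ref{prelim}. Sections \ref{sectoep}, \ref{secmix} and \ref{secequi} contain the proofs of the three theorems.

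\section{Preliminaries and facts}\label{prelim}

\subsection{Subshifts and random words}
We write $\sigma$ for the shift and $X_x$ for the orbit closure of $x\in\{0,1\}^\Z$. A function is \textit{local} if it depends on finitely many coordinates. Local functions are dense in $C(X_x)$ and the orbit of $x$ is dense in $X_x$. So to prove that \eqref{avg} converges uniformly on $X_x$, it suffices to treat local $F$ and the points $y=\sigma^rx$, uniformly in $r\in\Z$.

Suppose that $n_t\mid n_{t+1}$, that the sets $H_t\subset\Z$ are $n_t$-periodic and decrease to the empty set, and that $x(v+n_t)=x(v)$ for $v\notin H_t$. Then $x$ is a \textit{Toeplitz word} and $X_x$ is minimal. If the density of $H_t$ tends to $0$, then $X_x$ is \textit{regular}, and hence strictly ergodic \cite{Dow}.

Our probabilistic tool is the bounded differences inequality.

\begin{Th}[McDiarmid \cite{McD}]\label{mcd}
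Let $\Phi$ be a real function of finitely many independent random variables, and suppose that changing the $j$-th variable changes $\Phi$ by at most $c_j$. Then for $\lambda>0$
\[
\mathbb P\bigl(\abs{\Phi-\E\Phi}\geqslant\lambda\bigr)\leqslant2\exp\Bigl(-2\lambda^2\Big/\sum_jc_j^2\Bigr).
\]
\end{Th}

\subsection{Dependent polynomials}

\begin{Lemma}\label{necessary}
Let $Q$ depend on $\cP$. If all elements of $\cP$ are good for $(Y,T)$, then so is $Q$. If they all equidistribute, then so does $Q$.
\end{Lemma}
\begin{proof}
Fix $y$ and $F$, and put $S_N(f)=\frac1N\sum_{0<u\leqslant N}f(u)F(T^{Q(u)}y)$, summing over rational $u$ with $Q(u)\in\Z$. If $P=Q(\alpha X+\beta)+b$ is good, then $S_N(\one_{A_Q(P)})$ converges to $\alpha^{-1}=\mean{\one_{A_Q(P)}}$ times the limit of \eqref{avg} at $T^{-b}y$. So $S_N(f)$ converges for all $f$ in the span of these indicators. In the equidistributed case the limit is $\mean f\int F\,d\mu$. Both claims now follow from
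\[
\limsup_{N\to\infty}\abs{S_N(\one_\Z)-S_N(f)}\leqslant\|F\|_\infty\mean{\,\abs{\one_\Z-f}\,}.\qedhere
\]
\end{proof}

\begin{Def}
A \textit{$q$-weight} is a $q$-periodic function $w:\Q\to[-1,1]$ which vanishes outside $q^{-1}\Z$. Given $Q$, we say that $w$ \textit{annihilates} $P$ if either $P$ is not commensurable with $Q$, or $\mean{w\one_{A_Q(P)}}=0$.
\end{Def}

A $q$-weight is also a $q'$-weight for every multiple $q'$ of $q$. Every weight annihilates all linear polynomials.

\begin{Lemma}\label{dual}
Suppose that $Q$ does not depend on $\cP$. For every finite $\cP_0\subset\cP$ there are $q$ and a $q$-weight $w$ which annihilates all elements of $\cP_0$ and satisfies $\mean{w\one_\Z}\geqslant\eta(Q,\cP)$.
\end{Lemma}
\begin{proof}
Choose $q$ so that the indicators $\one_{A_Q(P)}$ arising from $\cP_0$ are $q$-weights. The $q$-periodic functions on $q^{-1}\Z$, with the norm $\mean{\abs f}$, form a finite-dimensional $\ell^1$ space. By the Hahn--Banach theorem, some functional of norm $1$ vanishes on these indicators and is at least $\eta(Q,\cP)$ at $\one_\Z$. It has the form $f\mapsto\mean{wf}$ with $\abs w\leqslant1$.
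\end{proof}

\subsection{Common values of two polynomials}
We need a bound for integer points on curves which is uniform in the coefficients. It is due to Browning and Heath-Brown \cite[Theorem 1]{BHB}, and we quote it in the form given in \cite[Section 3]{CD}.

\begin{Th}\label{bhb}
Let $\Psi\in\Z[X_1,X_2]$ be irreducible of degree $D\geqslant1$, and let $B_1,B_2\geqslant2$. Let $V$ be the maximum of $B_1^{e_1}B_2^{e_2}$ over the monomials $X_1^{e_1}X_2^{e_2}$ occurring in $\Psi$. For every $\varepsilon>0$, the number of integer zeros of $\Psi$ with $\abs{x_1}\leqslant B_1$, $\abs{x_2}\leqslant B_2$ is
\[
\ll_{D,\varepsilon}\max(B_1,B_2)^\varepsilon\exp\left(\frac{\log B_1\log B_2}{\log V}\right).
\]
\end{Th}

There are countably many $R\in\Q[X]$ of degree at least $2$, and for each of them $R(\Z)\cap(M,2M]$ has $O_R(M^{1/2})$ elements. We may therefore fix sets $E_M\subset(M,2M]$, for $M\in\Z^+$, such that $\abs{E_M}\leqslant M^{2/3}$ and, for every such $R$,
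\begin{equation}\label{EM}
R(\Z)\cap(M,2M]\subset E_M\quad\text{for all large }M.
\end{equation}

Given $Q$ of degree at least $2$, a $q$-weight $w$ and a large integer $M$, define $W_M:\Z\to[-1,1]$ by
\[
W_M(v)=\begin{cases}w(u)&\text{if $v=Q(u)$ for a rational $u\in(M,2M]\setminus E_M$,}\\0&\text{otherwise.}\end{cases}
\]
The values of $Q$ on $q^{-1}\Z\cap[M,3M]$ are $\gg_{Q,q}M$ apart. In particular, for large $M$,
\begin{equation}\label{apart}
\begin{gathered}
\text{the numbers $0$ and $Q(u)$, for $u\in q^{-1}\Z\cap[M,3M]$,}\\
\text{are at mutual distances greater than $M^{2/3}$.}
\end{gathered}
\end{equation}
The function $W_M$ will serve as the bias. The next lemma shows that no shift of an annihilated polynomial detects it, at any scale.

\begin{Lemma}\label{key}
Let $P$ have degree $d\geqslant1$, let $Q$ have degree $k\geqslant2$, and let $w$ be a $q$-weight annihilating $P$. If $M$ is large enough in terms of $P,Q,q$, then
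\[
\Bigl\lvert\sum_{m\in I}f(m)W_M(P(m)+r)\Bigr\rvert\leqslant N^{3/4}+d
\]
for all $N\geqslant1$ and $r\in\Z$, all intervals $I\subset[1,N]$, and all $f:\Z\to[-1,1]$ having a period $n\leqslant M^{1/2}$ coprime to $q$.
\end{Lemma}
\begin{proof}
Implied constants depend only on $P,Q,q$. It is enough to show that either the sum has at most $d$ nonzero terms, or $N\gg M^{1/d}$ and the sum is $O(N^{2/3})$.

Suppose first that $P+r=Q(\alpha X+\beta)$ with rational $\alpha>0$ and $\beta$. For large $M$ and $m\geqslant1$, the equality $Q(\alpha m+\beta)=Q(u)$ with $u>M$ forces $u=\alpha m+\beta$. So all terms vanish unless $N\gg M$. Up to an error $O(\abs{E_M})$, the sum equals $\sum f(m)w(\alpha m+\beta)$ taken over a subinterval of $I$. The integers $m$ with $\alpha m+\beta\in q^{-1}\Z$, if there are any, form a progression $m=m_0+\ell s$. As a function of $s$, the factor $w(\alpha m+\beta)$ has period $q^2$ and mean zero, while $f(m)$ has period $n$. Since $\gcd(n,q)=1$, their product sums to zero over any $nq^2$ consecutive values of $s$. The whole sum is thus $O(n+M^{2/3})=O(N^{2/3})$.

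In the remaining case we count the pairs $(m,u)$ satisfying
\[
P(m)+r=Q(u),\qquad1\leqslant m\leqslant N,\qquad u\in\bigl(q^{-1}\Z\cap(M,2M]\bigr)\setminus E_M.
\]
If at most one $u$ occurs, there are at most $d$ pairs. Otherwise two values of $P$ on $[1,N]$ differ by $\gg M$, so $N\gg M^{1/d}$. Put $z=qu$, and factor $Q(z/q)-P(m)-r$ into irreducibles in $\Q[m,z]$. Its leading coefficient in $z$ is constant. Hence there are at most $k$ factors, and each has positive degree and constant leading coefficient in $z$.

To a factor of degree at least $2$ in $z$ we apply Theorem \ref{bhb} with $B_1=N$ and $B_2=2qM\ll N^d$. Here $V\geqslant B_2^2$, so the factor contributes $O(N^{2/3})$ pairs, uniformly in $r$.

A factor of degree $1$ in $z$ gives $u=R(m)$, where $R\in\Q[X]$ and $Q\circ R=P+r$. There are at most two $R\in\Q[X]$ for which $Q\circ R-P$ is constant. Indeed, $R$ has degree $e=d/k$ and its leading coefficient is determined up to sign. Its other coefficients are then determined successively by the coefficients of $X^{d-1},\ldots,X^{d-e}$ in $P$, and $d-e\geqslant1$. So we may assume that $M$ is large in terms of $R$. If $e\geqslant2$, the factor contributes nothing by \eqref{EM}. If $e=1$, then $R$ has negative slope, since we are not in the first case. Then $R(m)<R(0)<M$, and again there is no contribution.
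\end{proof}

\section{Main result for regular Toeplitz systems}\label{sectoep}

\begin{Th}\label{general}
Let $q\in\Z^+$, let $\cP\subset\Z[X]$ consist of nonconstant polynomials, and let $\cQ\subset\Z[X]$ consist of polynomials of degree at least $2$. Suppose that for each $Q\in\cQ$ there is a $q$-weight $w$ with $\mean{w\one_\Z}>0$ which annihilates all elements of $\cP$. Then there is a regular Toeplitz system $X_x$ in which:
\begin{enumerate}[(a)]
\item the averages \eqref{avg} converge uniformly in $y$ for all $P\in\cP$ and $F\in C(X_x)$;
\item for each $Q\in\cQ$ the averages of $G$ along $Q$ diverge at $\sigma^bx$ for some $b\in\Z$, with $b=0$ if $Q$ is a power of $X$.
\end{enumerate}
\end{Th}

\begin{proof}[Deduction of Theorem \ref{toeplitz}]
In (b), necessity is Lemma \ref{necessary}. For sufficiency, Lemma \ref{dual} gives a weight for each $Q\in\cQ$, and these finitely many weights admit a common $q$.

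Part (a) is a special case. Indeed, $Q$ depends on $\{P\}$ exactly when $P$ is commensurable with $Q$ and $A_Q(P)=\Z$, which means that $Q$ is a translate of $P$.

For (c), suppose that $P=Q(\alpha X+\beta)+b$ with $P,Q$ monic. Then $\alpha=1$, and $\beta$ is a rational root of the monic polynomial $Q+b-P(0)$, so $\beta\in\Z$. Thus commensurable monic polynomials are translates. We take for $\cQ$ all monic polynomials of degree at least $2$ outside $\cP$, with $q=1$ and $w=\one_\Z$.
\end{proof}

For the rest of the section we fix $q$ and use the scales
\[
Z_t=2^{4^t},\qquad n_t=\prod_{p\leqslant Z_t,\ p\nmid q}p,\qquad M_t=2^{Z_t^2},\qquad R_t=2^{Z_t^3},
\]
where $p$ denotes a prime. We have $Z_{t+1}=Z_t^4$ and $\log n_t\sim Z_t$. So for large $t$, each term of the sequence $n_t,M_t,R_t,n_{t+1}$ exceeds any fixed power of the preceding one. We need two facts about polynomials modulo $n_t$.

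\begin{Lemma}\label{mult}
Let $P\in\Z[X]$ have degree $d\geqslant1$. For all $t$, all $a\in\Z$ and $1\leqslant N\leqslant n_t$, the congruence $P(m)\equiv a\pmod{n_t}$ has $O_{P,q}(N^{1/4})$ solutions $m\in[1,N]$.
\end{Lemma}
\begin{proof}
Let $p_1<p_2<\ldots$ be the primes exceeding $q$, $d^8$ and the absolute value of the leading coefficient of $P$. Let $n'$ be the product of those which divide $n_t$. Since $n_t\ll n'$, it suffices to count solutions among any $N$ consecutive integers, where $2\leqslant N\leqslant n'$. Let $g=p_1\cdots p_s$ be the shortest initial product with $g\geqslant N$. Then $g\mid n_t$, and $g\ll N^2$ by Bertrand's postulate. The number of solutions is at most the number of solutions modulo $g$, which is at most $d^s\leqslant g^{1/8}$.
\end{proof}

The second fact says that almost all values of $Q$ lie in a periodic set with very large gaps. We compare product measures as in Kakutani's theorem \cite{Kak}. The local input is a power sum argument of the kind used for value sets in \cite{WSC}.

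\begin{Lemma}\label{sieve}
Let $Q\in\Z[X]$ have degree $k\geqslant2$. For all large $t$ there is an $n_{t+1}$-periodic set $K_t(Q)\subset\Z$, whose distinct elements differ by more than $R_t$, such that $\{y\in\Z:Q(y)\notin K_t(Q)\}$ has density at most $1/R_t$.
\end{Lemma}
\begin{proof}
Let $\nu_p(v)=\abs{\{y\in\F_p:Q(y)=v\}}$ and
\[
\tau_p(h)=\frac1p\sum_{v\in\F_p}\sqrt{\nu_p(v)\nu_p(v+h)}
=1-\frac1{2p}\sum_{v\in\F_p}\left(\sqrt{\nu_p(v)}-\sqrt{\nu_p(v+h)}\right)^2.
\]
Suppose that $p=ke+1$ divides neither $h$ nor the leading coefficient $a$ of $Q$. In $\F_p$ we have
\[
\sum_v\bigl(\nu_p(v)-\nu_p(v+h)\bigr)v^j=\sum_y\bigl(Q(y)^j-(Q(y)-h)^j\bigr).
\]
For $1\leqslant j\leqslant e+1$ the summand on the right has degree $k(j-1)$ in $y$. So the sum vanishes for $0\leqslant j\leqslant e$, and equals $-(e+1)ha^e\ne0$ for $j=e+1$. Since Vandermonde matrices are invertible, $\nu_p(v)\ne\nu_p(v+h)$ for more than $e+1>p/k$ values of $v$. Square roots of distinct integers in $[0,k]$ differ by at least $1/(2\sqrt k)$, so
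\[
\tau_p(h)\leqslant1-\frac1{8k^2}.
\]
For all other primes $\tau_p(h)\leqslant1$.

There are $\gg_kZ_t^4/\log Z_t$ primes $p\equiv1\pmod k$ in $(Z_t,Z_{t+1}]$. If $0<\abs h\leqslant R_t$, at most $Z_t^3$ of them divide $h$. Let $\omega(v)$ be the density of those $y$ for which $Q(y)\equiv v\pmod{n_{t+1}}$. For such $h$ and large $t$, the Chinese remainder theorem gives
\[
\sum_{v\bmod n_{t+1}}\sqrt{\omega(v)\omega(v+h)}=\prod_{p\mid n_{t+1}}\tau_p(h)\leqslant\frac1{2R_t^2}.
\]
Now put
\[
K_t(Q)=\{v\in\Z:\omega(v)>\omega(v+h)\text{ whenever }0<\abs h\leqslant R_t\}.
\]
No two distinct elements of this set are within $R_t$ of each other. Every $v$ outside it satisfies $\omega(v)\leqslant\sqrt{\omega(v)\omega(v+h)}$ for one of the $2R_t$ values of $h$. Summing over $v$ and $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We add the linear polynomials to $\cP$ and list it as $P_1,P_2,\ldots$. We may assume that $\cQ$ is nonempty, and list it as a finite or infinite sequence $Q_1,Q_2,\ldots$, with weights $w_1,w_2,\ldots$. Put
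\[
C_t=[-R_t,R_t]+n_{t+1}\Z.
\]

\medskip
\textit{The unfilled positions.} Take $t_0$ large and $z_{t_0}=0$. For $t\geqslant t_0$ choose $z_{t+1}\equiv z_t\pmod{n_t}$ such that $z_{t+1}\notin C_t$ and $z_{t+1}$ is $0$ or $1$ modulo each prime factor of $n_{t+1}$. This is possible because there are $2^s>2R_t+1$ candidate residues, where $s$ is the number of primes in $(Z_t,Z_{t+1}]$.

Choose $t_0<t_1<t_2<\ldots$ with $t_j$ large in terms of $Q_j$. Pick $b_j$ with $Q_j(z_{t_j})+b_j\equiv z_{t_j}\pmod{n_{t_j}}$. If $Q_j$ is a power of $X$, we can and do take $b_j=0$. Define $H^j_{t_j}=z_{t_j}+n_{t_j}\Z$ and
\[
H^j_{t+1}=\bigl(H^j_t\cap(K_t(Q_j)+b_j)\bigr)\setminus C_t\qquad(t\geqslant t_j),
\]
and for $t\geqslant t_0$ let
\[
H_t=(z_t+n_t\Z)\cup\bigcup_{j\geqslant1:\ t_j\leqslant t}H^j_t.
\]
The sets $H_t$ are $n_t$-periodic and decreasing, and $H_{t+1}\cap C_t=\emptyset$. Moreover,
\begin{equation}\label{sparse}
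\text{an interval of length $R_t$ contains at most $t+2$ points of $H_{t+1}$.}
\end{equation}
So the sets $H_t$ have empty intersection and their densities tend to $0$.

For a periodic set $H$ let $\lambda_j(H)$ be the density of $\{y:Q_j(y)+b_j\in H\}$. Then $\lambda_j(H^j_{t_j})\geqslant1/n_{t_j}$. By Lemmas \ref{sieve} and \ref{mult}, for $t\geqslant t_j$ we have
\[
\lambda_j(H^j_t)-\lambda_j(H^j_{t+1})\leqslant\frac1{R_t}+O_{Q_j,q}\bigl(R_tn_{t+1}^{-3/4}\bigr)\leqslant\frac2{R_t}.
\]
Summing these losses gives
\begin{equation}\label{mass}
\lambda_j(H_t)\geqslant\frac1{2n_{t_j}}\qquad\text{for all }t\geqslant t_j.
\end{equation}

\medskip
\textit{The letters.} Let $j(1),j(2),\ldots$ run through each index $j$ infinitely often. Choose \textit{active steps} $s_1<s_2<\ldots$ so large that the following holds for $t=s_i$, $j=j(i)$ and $M=M_t$:
\begin{itemize}
\item $t\geqslant t_j$, and $\abs{Q_j(u)+b_j}\leqslant R_t$ for $u\in[M,3M]$;
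\item for $Q_j$ and $w_j$, property \eqref{apart} holds, and Lemma \ref{key} applies to each of $P_1,\ldots,P_i$.
\end{itemize}
At such a step let $W_M$ be the function associated with $Q_j$ and $w_j$, and put
\[
\theta_t(v)=\sum_{\ell\in\Z}W_M(v-b_j-\ell n_{t+1}).
\]
This function is supported in $C_t$, and at most one term of the sum is nonzero. At all other steps let $\theta_t=0$.

We define $x$ through the signs $\xi(v)=(-1)^{x(v)}$. Outside $H_{t_0}$ let $\xi=1$. On each class $v+n_{t+1}\Z\subset H_t\setminus H_{t+1}$ let $\xi$ be constant, equal to a random sign of mean $\theta_t(v)$. All these signs are independent. Every outcome gives a regular Toeplitz system, and we show that (a) and (b) hold almost surely.

Let $\xi_t=\xi\one_{\Z\setminus H_t}$, which is $n_t$-periodic, and let $\E_t$ denote expectation conditional on $\xi_t$. Since $\theta_t$ vanishes on $H_{t+1}$,
\begin{equation}\label{onestep}
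\E_t\,\xi_{t+1}(v)=\xi_t(v)+\theta_t(v)\one_{H_t}(v).
\end{equation}

\medskip
\textit{Convergence.} Fix $P\in\cP$ of degree $d$ and a finite set $\Omega\subset\Z$. Implied constants may depend on these and on $q$. Put
\[
F(v)=\prod_{h\in\Omega}\xi(v+h),\qquad F_t(v)=\prod_{h\in\Omega}\xi_t(v+h),\qquad\Delta_t=F_{t+1}-F_t.
\]
The countably many functions $y\mapsto\prod_{h\in\Omega}(-1)^{y(h)}$ span all local functions. So it is enough to show that, almost surely, the averages of $F(P(m)+r)$ converge uniformly in $r$.

For large $t$, the points of $v+\Omega$ are distinct modulo $n_{t+1}$, and by \eqref{apart} at most one of them lies in the support of $\theta_t$. By independence and \eqref{onestep},
\[
\E_t\Delta_t(v)=\sum_{h\in\Omega}\theta_t(v+h)\cdot\one_{H_t}(v+h)\prod_{h'\in\Omega\setminus\{h\}}\xi_t(v+h').
\]
We claim that for large $t$, all $r$ and all $1\leqslant N\leqslant n_{t+1}$,
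\begin{equation}\label{expect}
\sum_{m\leqslant N}\E_t\Delta_t(P(m)+r)\ll N^{3/4}.
\end{equation}
If $N\leqslant R_t^2$, the numbers $P(m)+r+h$ lie in an interval of length $O(R_t^{2d})$, which meets at most one of the intervals making up $C_t$. There $\theta_t$ is zero or a single shift of $W_{M_t}$. The factor multiplying it has period $n_t\leqslant M_t^{1/2}$ in $m$, and $\gcd(n_t,q)=1$. So Lemma \ref{key} gives \eqref{expect}. If $N>R_t^2$, then by Lemma \ref{mult} only $O(R_tN^{1/4})=O(N^{3/4})$ terms are nonzero. This proves the claim.

By Lemma \ref{mult} again, changing one of the signs chosen at step $t$ changes $\sum_{m\leqslant N}\Delta_t(P(m)+r)$ by $O(N^{1/4})$. Each term involves at most $\abs\Omega$ signs, so in Theorem \ref{mcd} we have $\sum c_j^2\ll N^{5/4}$. A deviation of $N^{3/4}$ from the conditional mean therefore has probability at most $2\exp(-cN^{1/4})$, with $c>0$ fixed.

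Put $N_t=Z_{t+1}^8$. There are $\exp(O(Z_{t+1}))$ pairs $(r\bmod n_{t+1},N)$ with $N_t\leqslant N\leqslant n_{t+1}$, and for each of them the above probability is at most $2\exp(-cZ_{t+1}^2)$. By the Borel--Cantelli lemma and \eqref{expect}, almost surely all these sums are $O(N^{3/4})$ for large $t$. A longer sum splits into full periods and a remainder, each of which is $O(n_{t+1}^{3/4})$; a remainder shorter than $N_t$ is bounded trivially. Thus, almost surely, for all large $t$,
\begin{equation}\label{level}
\sup_r\Bigl\lvert\frac1N\sum_{m\leqslant N}\Delta_t(P(m)+r)\Bigr\rvert\ll N_t^{-1/4}\qquad\text{for all }N\geqslant N_t.
\end{equation}

Given a large $N$, let $t'$ satisfy $N_{t'}\leqslant N<N_{t'+1}=Z_{t'}^{128}$. The sets $P(m)+r+\Omega$ with $m\leqslant N$ lie in an interval of length $R_{t'}$. By \eqref{sparse}, only $O(t')=o(N)$ values of $m$ give a set meeting $H_{t'+1}$. For all other $m$ the functions $F$ and $F_{t'+1}$ agree at $P(m)+r$. Summing \eqref{level} over $s\leqslant t\leqslant t'$, we get for every large $s$
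\[
\limsup_{N\to\infty}\ \sup_r\Bigl\lvert\frac1N\sum_{m\leqslant N}(F-F_s)(P(m)+r)\Bigr\rvert\ll\sum_{t\geqslant s}N_t^{-1/4}.
\]
The right side tends to $0$ as $s\to\infty$. The averages of $F_s(P(m)+r)$ converge uniformly in $r$, by periodicity. This proves (a).

\medskip
\textit{Divergence.} Fix $j$, let $t$ run over the active steps $s_i$ with $j(i)=j$, and put $M=M_t$. Let $S_1$ and $S_2$ be the sums of $\xi(Q_j(y)+b_j)$ over the integers $y$ in $(M,2M]$ and in $(2M,3M]$. The positions involved are distinct points of $[-R_t,R_t]$, where $\xi=\xi_{t+1}$. By \eqref{onestep}, the periodicity of $\xi_t$, and $\gcd(n_t,q)=1$,
\begin{align*}
\E_t(S_1-S_2)&=\sum_{M<y\leqslant2M}w_j(y)\one_{H_t}(Q_j(y)+b_j)+O(n_t+M^{2/3})\\
&=M\mean{w_j\one_\Z}\lambda_j(H_t)+o(M).
\end{align*}
By Theorem \ref{mcd} and the Borel--Cantelli lemma, almost surely $S_1-S_2$ differs from this by $o(M)$. So \eqref{mass} shows that $(S_1-S_2)/M$ has positive lower limit. If the averages of $G$ along $Q_j$ converged at $\sigma^{b_j}x$, this quotient would tend to $0$. This proves (b).
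\end{proof}

\section{Main result for mixing systems}\label{secmix}

In this section we prove Theorem \ref{mixing}. We build words of each level by concatenating words of the previous level, with the cuts between them displaced at random. Random displacement as a source of mixing goes back to Ornstein \cite{Orn}.

Add the linear polynomials to $\cP$, which does not affect dependence, and list it as $P_1,P_2,\ldots$. By Lemma \ref{necessary}, part (a) will follow once every $P_i$ equidistributes. Let $Q_1,Q_2,\ldots$ list the nonlinear polynomials not depending on $\cP$, each infinitely often.

\subsection{The construction}
We now use the scales
\[
n_1=100,\qquad n_{t+1}=n_t^{(t+1)^2},\qquad M_t=n_t^t.
\]
When discussing step $t$ we write $n=n_t$ and $M=M_t$. Note that $n^2M=o(n_{t+1})$, and that $\log n_{t+1}\leqslant(\log n)^2$ for large $t$.

For each $i$, Lemma \ref{dual} applied to $Q_i$ gives a $q_i$-weight $w_i$ which annihilates $P_1,\ldots,P_i$ and satisfies $\mean{w_i\one_\Z}\geqslant\eta(Q_i,\cP)$. Choose active steps $s_1<s_2<\ldots$ so large that for $t=s_i$:
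\begin{itemize}
\item $q_i\leqslant n$, $M^{2/3}\geqslant100n$, and $\abs{Q_i(u)}\leqslant n_{t+1}$ for $u\in[M,3M]$;
\item for $Q_i$ and $w_i$, property \eqref{apart} holds, and Lemma \ref{key} applies to each of $P_1,\ldots,P_i$.
\end{itemize}
If every nonlinear polynomial depends on $\cP$, there are no active steps.

There will be one \textit{word of level $t$} of each length $\ell\in[n_t,7n_t]$. We index its letters by the interval $[-\lfloor\ell/2\rfloor,\lceil\ell/2\rceil)$. The word of length $4n_t$ is called \textit{central}. The words of level $1$ are the alternating words $0101\ldots$.

Step $t$ produces the words $B$ of level $t+1$. If $t=s_i$ and $B$ is central, let $W_B$ be the function $W_M$ associated with $Q_i$ and $w_i$. Otherwise let $W_B=0$. We call the points of the support of $W_B$ \textit{marked}. There are at most $nM$ of them.

For each $B$ we fix, deterministically, a set of integers called \textit{anchors} such that:
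\begin{itemize}
\item the first and last anchors are the endpoints of the interval of $B$, and $-2n$, $2n$ are consecutive anchors;
\item the gaps between consecutive anchors lie in $[3n,6n]$, and all but $O(nM)$ of them equal $3n$;
\item for each marked $v$, the points $v+n+3nj$ with $\abs j\leqslant10$ are anchors.
\end{itemize}
This is possible because the prescribed groups of anchors are far apart. Each stretch between them can be divided into gaps of length $3n$ and one gap of length in $[3n,6n)$.

The two endpoints and $\pm2n$ are the \textit{fixed} anchors, and for these we set $U_g=0$. For every other anchor $g$ we choose a random $U_g\in\{0,\ldots,n-1\}$. We cut the interval of $B$ at the points $g+U_g$. The resulting \textit{blocks} have lengths in $(2n,7n)$, and we fill each of them with the word of level $t$ of that length.

It remains to specify the law of the $U_g$. Let $\E^0_t$ denote expectation when the words of level $t$ are given and the $U_g$ are independent and uniform. A marked point $v$ always lies in the block determined by the pair $(U,U')=(U_{v-2n},U_{v+n})$. So
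\[
\gamma(U,U')=(-1)^{B(v)}-\E^0_t(-1)^{B(v)}
\]
is a function of this pair, and it is the same function for every marked $v$. It has mean zero and $\abs\gamma\leqslant2$. We give the pair the law with density
\[
1+\tfrac12W_B(v)\gamma(U,U')
\]
with respect to the uniform law. The remaining random $U_g$ are uniform. These pairs and single displacements are the \textit{variables} of step $t$. Given the earlier steps, we choose them independently, also across different words. We write $\E_t$ for the resulting conditional expectation.

Every word of level $t+1$ contains the central word of level $t$ on $[-2n_t,2n_t)$. Hence the central words converge to a sequence $x\in\{0,1\}^\Z$. For each $t$, this sequence is a concatenation of words of level $t$. So every central word occurs in $x$ with bounded gaps, and $X_x$ is minimal. We show that the other required properties hold almost surely.

\subsection{Unique ergodicity and expected values}
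It suffices to consider the countably many local functions $F$ with rational values in $[-1,1]$. Suppose that $F$ depends on the coordinates in $[-\rho,\rho]$. Let $F(B,v)$ be its value on the window of $B$ centred at $v$, or $0$ if this window does not fit in $B$. For $n\geqslant\rho$, the value $F(B,v)$ depends only on those $U_g$ with $\abs{g-v}\leqslant8n$. So each position depends on $O(1)$ variables, and each variable influences positions in an interval of length less than $20n$.

We use Theorem \ref{mcd} and the Borel--Cantelli lemma in the following form, for countably many families of sums.

\begin{quote}
$(\ast)$ Suppose that at step $t$ we are given $n_{t+1}^{O(1)}$ sums of uniformly bounded terms, each term depending on $O(1)$ variables. Then almost surely, for large $t$, each sum is within $(\beta L)^{1/2}\log n_{t+1}$ of its $\E_t$-expectation. Here $L$ is its number of terms, and $\beta$ is such that each variable affects $O(\beta)$ of them.
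\end{quote}

Indeed, $\sum c_j^2\ll\beta L$, so each failure has probability at most $2\exp(-c\log^2n_{t+1})$.

\begin{Lemma}\label{unique}
Almost surely $X_x$ has a unique invariant measure $\mu$. Writing $\mu(F)=\int F\,d\mu$, we have
\begin{equation}\label{intervals}
\sum_{v\in I}\bigl(F(B,v)-\mu(F)\bigr)=o(n_t)
\end{equation}
uniformly over the words $B$ of level $t$ and the intervals $I$ of positions in $B$.
\end{Lemma}
\begin{proof}
Call a block of a word $B$ of level $t+1$ \textit{ordinary} if its two anchors are $3n$ apart, are not fixed, and belong to no pair attached to a marked point. The other blocks cover $O(n^2M)=o(\abs B)$ positions. The lengths of all ordinary blocks have the same law. Hence there is a number $a_t$, the same for all $B$, such that $\E_t\sum_vF(B,v)=(a_t+o(1))\abs B$. By $(\ast)$ with $\beta=n$, the sums themselves satisfy this estimate.

It follows that there are $\varepsilon_t\to0$ with the following property. In any concatenation of words of level $t+1$, the sum of $F$ over any interval $I$ equals
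\[
a_t\abs I+O(\varepsilon_t\abs I+n_{t+1}).
\]
Applying this to long intervals of $x$, we see that $(a_t)$ converges and that the Birkhoff averages of $F$ converge uniformly to its limit. This is unique ergodicity. Applying it with a fixed large $t$ to the words of much higher level gives \eqref{intervals}.
\end{proof}

Since $x$ is a concatenation of alternating words of length at least $100$, we have $\abs{\mu(G)}\leqslant1/100$.

\begin{Lemma}\label{means}
Almost surely, uniformly over the words $B$ of level $t+1$ and their positions $v$ farther than $8n$ from the fixed anchors,
\[
\E_tF(B,v)=\mu(F)+\sum_{\abs h\leqslant10n}\kappa_t(h)W_B(v-h)+o(1).
\]
The coefficients $\kappa_t(h)\in[-1,1]$ do not depend on $B$ or $v$. For $F=G$ and large active $t$ we have $\kappa_t(0)\geqslant1/3$.
\end{Lemma}
\begin{proof}
We first show that $\E^0_tF(B,v)=\mu(F)+o(1)$. With probability $1-O(\rho/n)$, the window at $v$ lies in a single block $[c,c')$. There are at most two possibilities for the pair of anchors of the block containing $v$. Fix one of them, and also fix the length $c'-c$, which has fewer than $2n$ possible values. The word filling the block is now determined. The admissible $c$ with $c\leqslant v<c'$ form an interval, so the position of $v$ within that word runs over an interval. By \eqref{intervals}, the corresponding values of $F-\mu(F)$ sum to $o(n)$. Each pair $(c,c')$ has probability $n^{-2}$, and the claim follows.

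The pair attached to a marked point $v'$ can influence $v$ only if $\abs{v-v'}\leqslant10n$, and there is at most one such $v'$. If there is one, then
\[
\E_tF(B,v)-\E_t^0F(B,v)=W_B(v')\kappa_t(v-v'),
\]
where $\kappa_t(h)=\frac12\E^0_t[\gamma\,F(B,v'+h)]$. This does not depend on $v'$, because the anchors within $18n$ of a marked point always form the same pattern. At steps without marked points the choice of $\kappa_t$ is immaterial. Finally, for $F=G$ the number $2\kappa_t(0)$ is the variance of $G(B,v')$ under the uniform law, which is $1-\mu(G)^2+o(1)$.
\end{proof}

\subsection{Polynomial orbits}

\begin{Lemma}\label{goodlem}
Almost surely every $P\in\cP$ equidistributes in $X_x$.
\end{Lemma}
\begin{proof}
Fix $F$ and $P$, and let $d=\deg P$. By dyadic decomposition it suffices to show that, uniformly in $r$,
\begin{equation}\label{dyadic}
\sum_{N<m\leqslant2N}\bigl(F(\sigma^{P(m)+r}x)-\mu(F)\bigr)=o(N).
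\end{equation}
Put $\Lambda_t=(\log n_t)^{10}$, and for large $N$ choose $t$ with
\[
n_t\Lambda_t\leqslant N^d<n_{t+1}\Lambda_{t+1}.
\]
On $(N,2N]$ the polynomial $P$ is monotone, with increments of order $N^{d-1}$. So an interval of length $20n$ contains $O(\beta)$ of the points $P(m)+r$, where $\beta=1+n/N^{d-1}$.

Write $x$ as a concatenation of words of level $t+1$. This splits $(N,2N]$ into $J\ll1+N^d/n_{t+1}$ intervals $I$, on each of which $P(m)+r$ stays in a single word $B$. Since $J\ll\Lambda_{t+1}\leqslant(\log n)^{20}$ and $N\geqslant n^{1/d}$, we have
\begin{equation}\label{Jbeta}
\frac{J\beta}N\ll\frac JN+\frac n{N^d}+\frac n{n_{t+1}}\ll\frac1{\Lambda_t}.
\end{equation}

Up to $O(1)$ boundary terms, the sum of $F$ over $I$ has the form $\sum_{m\in I}F(B,P(m)+r')$, with all the positions lying in $B$. For a given $t$ there are only $n_{t+1}^{O(1)}$ possible quadruples $(N,I,B,r')$, so $(\ast)$ applies to all such sums at once. By the Cauchy--Schwarz inequality and \eqref{Jbeta}, replacing our $J$ sums by their expectations costs at most
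\[
\log n_{t+1}\sum_I(\beta\abs I)^{1/2}\leqslant(\log n)^2(\beta JN)^{1/2}\ll\frac N{(\log n)^3}.
\]
There are $O(J\beta)=o(N)$ terms within $8n$ of a fixed anchor. By Lemma \ref{means}, it remains to show that
\begin{equation}\label{bias}
\sum_I\ \sum_{\abs h\leqslant10n}\Bigl\lvert\sum_{m\in I}W_B(P(m)+r'-h)\Bigr\rvert=o(N),
\end{equation}
where $B$ and $r'$ depend on $I$. We may assume that $t$ is active.

If $N^d\geqslant M^{1/2}$, then $n\leqslant N^{2d/t}$. Lemma \ref{key} with $f=1$ bounds the left side of \eqref{bias} by $O(JnN^{3/4})=o(N)$.

If $N^d<M^{1/2}$, then for each $I$ the points $P(m)+r'-h$ lie in an interval of length $O(M^{1/2})$. By \eqref{apart}, this interval contains at most one marked point. So the left side of \eqref{bias} is $O(J\beta)=o(N)$. This proves \eqref{dyadic}.
\end{proof}

\begin{Lemma}\label{badlem}
Almost surely, for every nonlinear $Q$ not depending on $\cP$, the averages of $G$ along $Q$ diverge at $x$.
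\end{Lemma}
\begin{proof}
Let $t$ run over the steps $s_i$ with $Q_i=Q$, and let $B$ be the central word of level $t+1$. Let $S_1$ and $S_2$ be the sums of $G(\sigma^{Q(y)}x)=G(B,Q(y))$ over the integers $y$ in $(M,2M]$ and in $(2M,3M]$. By the choice of $s_i$, each position $Q(y)$ is farther than $10n$ from the fixed anchors and from all marked points other than itself. Lemma \ref{means} and $(\ast)$ with $\beta=1$ give
\begin{align*}
S_1-S_2&=\kappa_t(0)\sum_{M<y\leqslant2M}W_B(Q(y))+o(M)\\
&=\kappa_t(0)M\mean{w_i\one_\Z}+O(q_i+M^{2/3})+o(M)\geqslant\Bigl(\frac{\eta(Q,\cP)}3-o(1)\Bigr)M.
\end{align*}
Convergence of the averages would imply $S_1-S_2=o(M)$.
\end{proof}

\subsection{Mixing}

\begin{Lemma}\label{mixlem}
Almost surely the measure $\mu$ is mixing.
\end{Lemma}
\begin{proof}
Fix local functions $F,F'$. We begin with two observations.

First, let $B,B'$ be words of level $t+1$ and let $h\in\Z$. Suppose that $B\ne B'$ or $\abs h\geqslant20n_t$. Then, uniformly,
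\begin{equation}\label{corr}
\sum_v\bigl(F(B,v)F'(B',v+h)-\mu(F)\mu(F')\bigr)=o(n_{t+1}),
\end{equation}
where the sum is over the positions $v$ of $B$ for which $v+h$ is a position of $B'$. Indeed, the two factors depend on disjoint sets of variables. By Lemma \ref{means}, the expectation of their product is $\mu(F)\mu(F')+o(1)$ for all but $O(n^2M)$ values of $v$. Now \eqref{corr} follows from $(\ast)$ with $\beta=n$.

Second, call a block \textit{repeated} if one of the next ten blocks has the same length. In every word of level $t+1$ the proportion of repeated blocks is $o(1)$. Indeed, given all other cuts, the right endpoint of an ordinary block is uniform on $n$ values. So its length equals that of a given earlier block with probability at most $1/n$. Almost all blocks are ordinary, so the expected proportion is $o(1)$, and we apply $(\ast)$ with $\beta=1$.

Now let $20n_t\leqslant h<20n_{t+1}$. By unique ergodicity, $\int F\cdot F'\circ\sigma^h\,d\mu$ is the mean of $F(\sigma^vx)F'(\sigma^{v+h}x)$ over $v$. Decompose $x$ into words of level $t+2$, and these into their blocks, which are words of level $t+1$ longer than $2n_{t+1}$. Apart from a set of $v$ of upper density $o(1)$, the positions $v$ and $v+h$ lie in the same word of level $t+2$. Then $v+h$ lies in the block of $v$ or in one of the next ten blocks.

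Suppose that the block of $v$ is not repeated. Up to $O(1)$ boundary terms, its contribution splits into at most eleven sums of the form \eqref{corr}. One of them has $B=B'$ and shift $h\geqslant20n_t$, and the others have $B\ne B'$. The repeated blocks cover a set of upper density $o(1)$. Hence the integral is $\mu(F)\mu(F')+o(1)$ as $h\to\infty$.
\end{proof}

A mixing measure with an atom is concentrated at a fixed point, and this is excluded by $\abs{\mu(G)}<1$. Lemmas \ref{unique}, \ref{goodlem}, \ref{badlem} and \ref{mixlem}, together with Lemma \ref{necessary}, prove Theorem \ref{mixing}.

\section{Equidistribution in Toeplitz systems}\label{secequi}

If we give up regularity and assume that the polynomials are not commensurable, no randomness is needed.

\begin{proof}[Proof of Theorem \ref{equi}]
For odd $l$, the polynomial $X^l$ permutes $\F_p$ for all primes $p\equiv2\pmod l$. So the last sentence of the theorem follows from the rest.

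Let $d=\deg P$ and $k=\deg Q$. The $1$-weight $\one_\Z$ annihilates both $P$ and $X$, and the associated functions $W_M$ take only the values $0$ and $1$. Starting with $n_0=R_{-1}=1$, we choose for $t\geqslant0$, in this order:
\begin{itemize}
\item an integer $M_t\geqslant2^tn_t$ such that Lemma \ref{key} applies to $P$ and $X$, and the values of $Q$ on $\Z\cap[M_t,3M_t]$ are more than $R_{t-1}$ apart;
\item an integer $R_t\geqslant\max(2R_{t-1},M_t)$ such that $\abs Q\leqslant R_t$ on $[M_t,3M_t]$;
\item a prime $p_t$ modulo which $P$ is a permutation, dividing neither $n_t$ nor the leading coefficient of $Q$, and such that
\[
p_t>2^{t+2}k(4R_t+1)+2\max_{1\leqslant m\leqslant R_t^2}\bigl(\abs{P(m)}+m\bigr).
\]
\end{itemize}
We then put $n_{t+1}=n_tp_t$. The polynomial $P$ is a permutation modulo every $n_t$. Define
\[
O_t=\bigcup_{s<t}\bigl([-2R_s,2R_s]+n_{s+1}\Z\bigr),\qquad V_t=\operatorname{supp}W_{M_t}\setminus O_t,\qquad D_t=V_t+n_{t+1}\Z.
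\]
Let $x$ be the indicator of $\bigcup_sD_s$, and let $x_t$ be the indicator of the $n_t$-periodic set $\bigcup_{s<t}D_s$. We have $x=x_t$ on $O_t$, and the $n_t$-periodic sets $O_t$ exhaust $\Z$. So $x$ is Toeplitz. Also, the sets $D_s$ are disjoint, and distinct points of $\bigcup_{s>t}D_s$ are more than $R_t$ apart.

Let $P^*$ be either $P$ or $X$. We count the $m\leqslant N$ with $P^*(m)+r\in D_t$. If $N\leqslant R_t^2$, at most one of the translates of $V_t$ making up $D_t$ is met, and Lemma \ref{key} bounds the count by $N^{3/4}+d$. If $N>R_t^2$, we use that $P^*$ is a permutation modulo $n_{t+1}>R_t^2$. This bounds the count by $\abs{V_t}(N/n_{t+1}+1)\leqslant2N/R_t$. So with $N_t=R_{t-1}^{1/(d+1)}$, the count is $O(NN_t^{-1/4})$ whenever $N\geqslant N_t$.

If $N$ is large and $N_{t'}\leqslant N<N_{t'+1}$, then the points $P^*(m)+r$ with $m\leqslant N$ lie in an interval of length $R_{t'}$. So at most $d$ values of $m$ give a point of $\bigcup_{t>t'}D_t$. Altogether,
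\[
\limsup_{N\to\infty}\ \sup_r\frac1N\abs{\{m\leqslant N:x(P^*(m)+r)\ne x_s(P^*(m)+r)\}}\ll\sum_{t\geqslant s}N_t^{-1/4},
\]
and the right side tends to $0$ as $s\to\infty$. For local $F$, the averages of $F(\sigma^{P^*(m)+r}x_s)$ converge, uniformly in $r$, to the mean of $F$ over a period of $x_s$. This limit is the same for both choices of $P^*$. Hence in $X_x$ the averages along $X$ and along $P$ converge uniformly to the same constant. So $X_x$ is strictly ergodic and $P$ equidistributes.

Finally, the set of $y$ with $Q(y)\in O_t$ is $n_t$-periodic, of density at most
\[
\sum_s\frac{k(4R_s+1)}{p_s}\leqslant\frac12.
\]
Therefore $\abs{V_t}\geqslant(1/2-o(1))M_t$. For $M_t<y\leqslant3M_t$ we have
\[
x(Q(y))=x_t(Q(y))+\one_{V_t}(Q(y)).
\]
The means of the first term over $(M_t,2M_t]$ and over $(2M_t,3M_t]$ differ by $o(1)$. The second term has mean at least $1/2-o(1)$ on the first interval and vanishes on the second. So the averages of $G$ along $Q$ diverge at $x$.
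\end{proof}

\end{document}
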